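\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\wlP}{\mathsf{P}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\qdim}{\dim_q}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Cyclic actions realizing $q$-dimensions]{Cyclic actions realizing the $q$-dimensions of highest weight crystals}
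\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Park proved that the $q$-dimension of a crystal $B(\La)$ with $\La$ divisible by $n$ is a cyclic sieving polynomial for some action of order $n$. They left open what this action can be, and for which shapes the crystal operator $\cc$ on semistandard tableaux has the sieving property. We solve the second problem for all shapes. For the first, we prove in every finite type that a continuous piecewise-linear action valid for all such $\La$ exists if and only if $n\le 2$. In type $A$ we give, for every $n$, an action defined by finitely many affine formulas, necessarily discontinuous when $n\ge3$. Finally, in every finite type we realize the sieving geometrically, by rotating a finite set of opers.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a cyclic group $C$ of order $n$ acts on a finite set $X$, and let $f(q)\in\Z_{\ge0}[q]$. Following Reiner, Stanton and White \cite{RSW04}, the triple $(X,C,f(q))$ exhibits the \emph{cyclic sieving phenomenon} when every element of order $d$ in $C$ has exactly $f(\zeta_d)$ fixed points, where $\zeta_d=e^{2\pi i/d}$. We are concerned with the case where $X$ is a highest weight crystal $B(\La)$ of finite type and $f(q)$ is its $q$-dimension $\qdim B(\La)$. In type $A_{m-1}$ these are the set $\SST_m(\la)$ of semistandard tableaux and the normalized principal specialization of the Schur polynomial $s_\la$.

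Several natural actions have this property. The Sch\"utzenberger involution works for $n=2$ and every $\La$, by a theorem of Stembridge \cite{Stem96}. The promotion operator $\pr$ works for $n=m$ and rectangular $\la$, by a theorem of Rhoades \cite{Rho10}; see \cite{Hop20,Rush26} for analogues involving minuscule weights. Oh and Park \cite{OP19} showed that the Coxeter element $\cc=s_1\cdots s_{m-1}$, acting through the crystal structure, works when $\gcd(|\la|,m)=1$; see also \cite{A19,HSW23}. Each of these operators is the restriction to lattice points of a continuous piecewise-linear map.

A much larger family was found in \cite{OP21}. Confirming a conjecture of Alexandersson and Amini \cite{AA19}, Oh and Park proved that $\qdim B(\La)$ is a cyclic sieving polynomial of order $n$ whenever $\La$ is divisible by $n$. Their proof verifies a numerical criterion and does not exhibit an action. Two problems remain from their paper.
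\begin{enumerate}
\item[(I)] Determine all $\la$ for which $\cc$ exhibits the cyclic sieving phenomenon on $\SST_m(\la)$. The range $1<\gcd(|\la|,m)<m$ was left open.
\item[(II)] Describe an action which realizes the general theorem \cite[Remark 3.5]{OP21}.
\end{enumerate}

We solve (I) completely (Theorem \ref{Thm: c}). Apart from the coprime case, rows, their duals and columns, only the following shapes occur:
$$
\la=(2,2),\ (2^{m-2})\ \text{ with } m\equiv2 \!\!\pmod 4,\qquad \la=(k,k)\ \text{ with } m=4,\ k\text{ odd}.
$$
This also determines the rectangles on which $\cc$ and $\pr$ are conjugate, as requested in \cite[Remark 4.5]{OP21}.

For (II), one would first look for an operator built, like the known ones, from crystal reflections, Bender--Knuth involutions, toggles or evacuations. We prove that there is none for $n\ge3$. If a continuous piecewise-linear map realizes the sieving on the dilates of $B(\La)$, then
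$$
\#\{\beta\in\Delta^+\mid \lan\beta^\vee,\La\ran>0,\ \ p\nmid\lan\beta^\vee,\rho\ran\}\quad\text{is even}
$$
for every odd prime $p\mid n$, and also for $p=2$ when $4\mid n$ (Theorem \ref{Thm: parity}). It follows that, in every finite type, a continuous piecewise-linear action valid for all $\La$ divisible by $n$ exists if and only if $n\le2$ (Corollary \ref{Cor: no PL}). In type $A$, continuity is the only obstacle. For each $m$ and $n$ we construct a sieving action on all stretched tableaux which is given by finitely many affine formulas in the Gelfand--Tsetlin coordinates (Theorem \ref{Thm: affine rule}).

We then give a geometric answer to (II) in every finite type (Theorem \ref{Thm: opers}). We consider opers for the Langlands dual algebra with a regular singularity of type $\La$ at $z=0$, and require the logarithm of the monodromy to reproduce the coefficients of the oper. There are exactly $|B(\La)|$ solutions, and the rotation $z\mapsto\zeta_nz$ permutes them with sieving polynomial $\qdim B(\La)$. This construction combines a complete intersection found by Feigin, Frenkel and Rybnikov \cite{FFR10} with the fixed point equation behind the parking spaces of Armstrong, Reiner and Rhoades \cite{ARR15,Rho17}.

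Our answers to (II) fall short of a rule on tableaux as simple as promotion. The action in Theorem \ref{Thm: affine rule} uses a finite table, and we have no canonical bijection between the opers of Theorem \ref{Thm: opers} and $B(\La)$.

The paper is organized as follows. Section \ref{Sec: prelim} fixes notation and recalls the results we need. Section \ref{Sec: c} treats the operator $\cc$. Section \ref{Sec: PL} contains the obstruction to continuous actions and the construction of a discontinuous one. Section \ref{Sec: opers} is devoted to opers.

\section{Highest weight crystals and their $q$-dimensions}\label{Sec: prelim}

Let $\g$ be a complex simple Lie algebra with positive roots $\Delta^+$, fundamental weights $\varpi_i$ and dominant integral weights $\wlP^+$. Put $\rho=\sum_i\varpi_i$. For $\beta\in\Delta^+$ and $\La\in\wlP^+$ we abbreviate
$$
|\beta|:=\lan\beta^\vee,\rho\ran,\qquad \La_\beta:=\lan\beta^\vee,\La\ran .
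$$
The \emph{degree} of $b\in B(\La)$ is the height of $\La-\mathrm{wt}(b)$. By \cite[\S10.10]{Kac90},
\begin{equation}\label{Eq: qdim}
\qdim B(\La):=\sum_{b\in B(\La)}q^{\deg b}=\prod_{\beta\in\Delta^+}\frac{1-q^{\La_\beta+|\beta|}}{1-q^{|\beta|}} .
\end{equation}
This is the polynomial denoted by $\dim_q^\vee B(\La)$ in \cite{OP21}. If $\La\in n\wlP^+$ and $d\mid n$, then
\begin{equation}\label{Eq: value}
\qdim B(\La)\big|_{q=\zeta_d}=\prod_{\beta\in\Delta^+,\ d\,\mid\,|\beta|}\Bigl(1+\frac{\La_\beta}{|\beta|}\Bigr).
\end{equation}
Under the same assumption, \cite[Lemma 2.3, Theorem 2.5, Remark 2.6]{OP21} give nonnegative integers $\ca_d$ such that
\begin{equation}\label{Eq: OP}
\qdim B(\La)\equiv\sum_{d\mid n}\ca_d\,\frac{q^n-1}{q^{n/d}-1}\pmod{q^n-1},
\qquad
\ca_d=\frac1d\sum_S\prod_{\beta\in S}\frac{\La_\beta}{|\beta|}.
\end{equation}
Here $S$ runs over the subsets of $\Delta^+$ for which the greatest common divisor of $n$ and the numbers $|\beta|$, $\beta\in S$, is $n/d$.

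In type $A_{m-1}$ we identify $\La$ with a partition $\la$ having $\la_m=0$, so that $\varpi_i$ is a column of height $i$. Then $B(\La)=\SST_m(\la)$ and
$$
\qdim B(\La)=q^{-\kappa(\la)}s_\la(1,q,\dots,q^{m-1}),\qquad \kappa(\la)=\sum_i(i-1)\la_i .
$$
We write $V(\la)$ for the irreducible $\GL_m$-module with highest weight $\la$. The \emph{dual} of $\la$ is the partition $\la^*$ with $\la^*_i=\la_1-\la_{m+1-i}$.

We use three classical facts about an irreducible $\GL_d$-module $V(\tau)$.
\begin{enumerate}
\item[(F1)] The trace of a $d$-cycle on $V(\tau)$ is $0$ or $\pm1$ \cite[Lemma 4.3]{OP21}.
\item[(F2)] If $\tau_d=0$ and $d$ divides $|\tau|$, and the weight with all coordinates equal has multiplicity one, then $\tau$ or $\tau^*$ has at most one row. See \cite{BZ90} or the proof of \cite[Theorem 4.4]{OP21}.
\item[(F3)] For $d\le m$, the module $V(\tau)$ occurs in the restriction of $V(\la)$ to $\GL_d$ if and only if $\la_i\ge\tau_i\ge\la_{i+m-d}$ for $1\le i\le d$.
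\end{enumerate}

\section{The crystal operator $\cc$ on $\SST_m(\la)$}\label{Sec: c}

The group $\sg_m$ acts on $\SST_m(\la)$ by the crystal reflections $s_i$, and $\cc=s_1\cdots s_{m-1}$. For $d\mid m$, let $g_d\in\GL_m$ be the block diagonal permutation matrix consisting of $m/d$ cycles of length $d$. Let $V(\la)^{[d]}$ be the sum of the weight spaces whose weights are fixed by $g_d$.

\begin{lem}\label{Lem: criterion}
Let $d\mid m$, and let $\la$ have at most $m$ rows.
\begin{enumerate}
\item The number of fixed points of $\cc^{m/d}$ is $\dim V(\la)^{[d]}$. It is nonzero if and only if $d$ divides $|\la|$.
\item This number equals the value of the $q$-dimension at $\zeta_d$ if and only if $g_d$ acts on $V(\la)^{[d]}$ as the scalar $\zeta_d^{\kappa(\la)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A permutation fixes a tableau $T$ if and only if it fixes the content of $T$. Indeed, after conjugating we may assume that the content is a partition. Its stabilizer is then generated by simple reflections, and these fix $T$. Since $\cc^{m/d}$ is conjugate to $g_d$ in $\sg_m$, the first assertion follows.

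A fixed weight has size divisible by $d$. Conversely, suppose that $d$ divides $|\la|$. The partition of $|\la|$ into $m$ nonnegative parts differing by at most one is a weight of $V(\la)$. Each part has multiplicity divisible by $d$, so this weight is fixed by $g_d$.

(2) The eigenvalues of $g_d$ are $1,\zeta_d,\dots,\zeta_d^{m-1}$. Hence its trace on $V(\la)$ is $\zeta_d^{\kappa(\la)}$ times the value in question. Only $V(\la)^{[d]}$ contributes to this trace. A sum of $N$ roots of unity equals $N\zeta_d^{\kappa(\la)}$ exactly when every term is $\zeta_d^{\kappa(\la)}$.
\end{proof}

We call $\la$ \emph{$d$-mixed} if $g_d$ does not act on $V(\la)^{[d]}$ as a scalar. A $d$-mixed shape cannot exhibit the cyclic sieving phenomenon. Both this property and the cyclic sieving phenomenon itself are preserved by $\la\mapsto\la^*$.

The argument for part (1) below was used for the longest element of a Weyl group by Le Floch and Smilga \cite{LS18}.

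\begin{lem}\label{Lem: mixed}
Let $d\mid m$.
\begin{enumerate}
\item If $\mu$ is $d$-mixed and $d$ divides $|\nu|$, then $\mu+\nu$ is $d$-mixed.
\item Suppose that $d$ divides $|\la|$. Let $V(\tau)$ be a $\GL_d$-constituent of $V(\la)$ in which a weight with all coordinates equal has multiplicity at least two. Then $\la$ is $d$-mixed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Cartan product makes $\bigoplus_\la V(\la)$ an integral domain on which $\GL_m$ acts by automorphisms. Take eigenvectors $x,y\in V(\mu)^{[d]}$ of $g_d$ with distinct eigenvalues, and an eigenvector $z\in V(\nu)^{[d]}$. Then $xz$ and $yz$ are eigenvectors in $V(\mu+\nu)^{[d]}$ with distinct eigenvalues.

(2) The space $V(\tau)^{[d]}$ is the given weight space. By (F1), a $d$-cycle does not act on it as a scalar. If $m=d$ we are done. Otherwise choose a $\GL_d\times\GL_{m-d}$-constituent $V(\tau)\otimes V(\sigma)$ of $V(\la)$. Since $d$ divides $|\sigma|$, the subspace $V(\tau)^{[d]}\otimes V(\sigma)^{[d]}$ of $V(\la)^{[d]}$ is nonzero, and $g_d$ is not a scalar on it.
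\end{proof}

In the rest of this section, $\la$ is a nonempty partition with $\la_m=0$.

\begin{prop}\label{Prop: large d}
Let $d\ge3$ divide $m$ and $|\la|$. If $\la$ is not $d$-mixed, then $\la$ is a row, the dual of a row, or a column.
\end{prop}

\begin{proof}
For $m=d$, combine Lemma \ref{Lem: mixed}~(2) with (F2). So let $m\ge2d$.

For $\tau=(k+1,k^{d-2},k-1)$, the weight $(k^d)$ has multiplicity $d-1\ge2$. By (F3), $V(\tau)$ occurs in $V(\la)$ if and only if
$$
\max\{1,\ \la_{m-d+2},\ \la_{m-d+1}-1\}\ \le\ k\ \le\ \min\{\la_1-1,\ \la_{d-1},\ \la_d+1\}.
$$
By Lemma \ref{Lem: mixed}~(2), no such $k$ exists. Since $m-d+1>d$, this forces
$$
\la_1=1,\qquad\text{or}\qquad \la_{d-1}=0,\qquad\text{or}\qquad \la_{m-d+2}=\la_1 .
$$
In the first case $\la$ is a column. The third case is dual to the second.

Suppose that $\la_{d-1}=0$ and that $\la$ is not a row. As $|\la|\ge d$, there is a partition $\tau\subset\la$ of size $d$ with at least two rows. It has at most $d-2$ rows, so it is not a column. Thus the weight $(1^d)$ has multiplicity at least two in $V(\tau)$. By (F3) this module occurs in $V(\la)$, which contradicts Lemma \ref{Lem: mixed}~(2).
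\end{proof}

\begin{prop}\label{Prop: d=2}
Let $m$ and $|\la|$ be even. If $\la$ is not $2$-mixed, then one of $\la$, $\la^*$ is a row, a column, the shape $(2,2)$, or, when $m=4$, a shape $(k,k)$.
\end{prop}

\begin{proof}
We first record an observation. If an involution in $\sg_t$ without fixed points acts as a scalar on a Specht module $S^\tau$, then $\tau$ is a row, a column or $(2,2)$. Indeed, its commutators act trivially. They generate the alternating group for $t\ge6$, and the Klein four-group for $t=4$.

Consider $\varpi_i+\varpi_j$ with $1\le i\le j<m$ and $i\equiv j\pmod2$. Let $e\equiv i\pmod 2$ satisfy $0\le e\le\min\{i,m-j\}$, and put $t=2e+j-i$. The weight $(2^{i-e},1^t,0^{m-j-e})$ is fixed by $g_2$. Its weight space is the Specht module of shape $(2^e,1^{j-i})$, and $g_2$ acts on it through an involution without fixed points.

If $i$ is odd, take $e=1$ when $i<j$, and $e=3$ when $3\le i=j\le m-3$. If $i$ is even, take $e=2$ when $i<j$, and $e=4$ when $4\le i=j\le m-4$. The observation shows that $\varpi_i+\varpi_j$ is $2$-mixed unless
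$$
i=j\in\{1,2,m-2,m-1\}.
$$
Similarly, $2\varpi_1+\varpi_j=(3,1^{j-1})$ is $2$-mixed for even $j$ with $2\le j\le m-2$, because of the weight $(1^{j+2})$. For $m\ge6$, the shape $3\varpi_2=(3,3)$ is $2$-mixed because of the weight $(1^6)$.

Now apply Lemma \ref{Lem: mixed}~(1). Any two columns of $\la$ whose heights have the same parity have the same height, and this height is $1$, $2$, $m-2$ or $m-1$. The number of columns of odd height is even.

If there are columns of odd height, we may assume by duality that they have height $1$. Then no column of even height $j$ can occur, since $2\varpi_1+\varpi_j$ is $2$-mixed. So $\la$ is a row.

If all heights are even, then $\la$ is a single column or, up to duality, $\la=(k,k)$. In the latter case $k\le2$ unless $m=4$.
\end{proof}

\begin{thm}\label{Thm: c}
Let $\la$ be a nonempty partition with fewer than $m$ rows. The triple
$$
\bigl(\SST_m(\la),\ \lan\cc\ran,\ q^{-\kappa(\la)}s_\la(1,q,\dots,q^{m-1})\bigr)
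$$
exhibits the cyclic sieving phenomenon if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\gcd(|\la|,m)=1$.
\item[(b)] $\la=(k)$, $(k^{m-1})$ or $(1^k)$ for some $k$.
\item[(c)] $m\equiv2\pmod4$, $m\ge6$, and $\la=(2,2)$ or $(2^{m-2})$.
\item[(d)] $m=4$ and $\la=(k,k)$ with $k$ odd.
\end{enumerate}
\end{thm}

\begin{proof}
Put $g=\gcd(|\la|,m)$, and assume that the phenomenon holds. If $g\ge3$, then Proposition \ref{Prop: large d} with $d=g$ gives (b). If $g=2$, then Proposition \ref{Prop: d=2} gives (b), (c) or (d); the congruences in (c) and (d) express the condition $g=2$.

Conversely, by Lemma \ref{Lem: criterion} it suffices to consider the divisors $d>1$ of $g$. There are none in case (a). In case (b), up to duality, $\cc$ rotates the $k$-element multisets or subsets of $\{1,\dots,m\}$, and \cite[Theorem 1.1]{RSW04} applies. In the other two cases only $d=2$ remains.

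For (c) we may take $\la=(2,2)$. The fixed weights are permutations of $(2,2,0,\dots,0)$ and $(1^4,0,\dots,0)$. On a weight space of the first kind, $g_2$ acts as the square of the determinant of a transposition. On one of the second kind it acts as a double transposition on $S^{(2,2)}$. Both actions are trivial, and $\kappa(\la)=2$.

For (d), the restriction of $V(k,k)$ to $\GL_2\times\GL_2$ is
$$
\bigoplus_{k\ge\tau_1\ge\tau_2\ge0}V(\tau_1,\tau_2)\otimes V(k-\tau_2,k-\tau_1).
$$
Only the terms with $\tau_1+\tau_2$ even meet $V(\la)^{[2]}$. A transposition acts on the line $V(\tau)^{[2]}$ by $(-1)^{\tau_2}$. Hence $g_2$ acts by $(-1)^{\tau_2+k-\tau_1}=(-1)^k=(-1)^{\kappa(\la)}$, as required.
\end{proof}

\begin{cor}
Let $\la$ be a rectangle with fewer than $m$ rows. Then $\cc$ and $\pr$ are conjugate as permutations of $\SST_m(\la)$ if and only if one of {\rm(a)--(d)} holds.
\end{cor}

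\begin{proof}
Two permutations are conjugate exactly when their corresponding powers have equally many fixed points. Promotion exhibits the cyclic sieving phenomenon with the same polynomial by \cite[Theorem 1.4]{Rho10}.
\end{proof}

\begin{Ex}
Let $m=4$ and $\la=(3,3)$. The weights fixed by $\cc^2$ have the form $(x,y,x,y)$ with $x+y=3$. Their multiplicities are $1,2,2,1$, so $\cc^2$ has six fixed points. Correspondingly,
$$
\frac{(1-q^4)(1-q^5)^2(1-q^6)}{(1-q)(1-q^2)^2(1-q^3)}
$$
takes the value $6$ at $q=-1$.
\end{Ex}

\section{Piecewise-linear actions}\label{Sec: PL}

We return to an arbitrary finite type. Fix a reduced word for the longest element of the Weyl group. The string parametrization \cite{Lit98} provides a rational polytope $Q(\La)$, the fiber over $\La$ of a rational polyhedral cone, such that $B(k\La)$ is the set of points of $Q(\La)$ with coordinates in $\frac1k\Z$. In type $A$ one may use Gelfand--Tsetlin polytopes instead.

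A continuous map $\phi\colon Q(\La)\to Q(\La)$ is \emph{piecewise-linear} if $Q(\La)$ is a finite union of rational polytopes on each of which $\phi$ is affine with rational coefficients. In type $A$, the Bender--Knuth involutions and the crystal reflections are of this kind \cite{BK96}. So are all their products, including promotion and the partial evacuations. The same is true of any map given by a formula in $+$, $-$, $\min$ and $\max$.

We say that $\phi$ is \emph{$n$-sieving} if, for every positive multiple $k$ of $n$, it defines an action of a cyclic group $C$ of order $n$ on $B(k\La)$ such that $(B(k\La),C,\qdim B(k\La))$ exhibits the cyclic sieving phenomenon.

\begin{thm}\label{Thm: parity}
Suppose that $Q(\La)$ admits an $n$-sieving piecewise-linear map. Let $p$ be an odd prime dividing $n$, or let $p=2$ and assume $4\mid n$. Then the number of $\beta\in\Delta^+$ with $\La_\beta>0$ and $p\nmid|\beta|$ is even.
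\end{thm}

\begin{proof}
Let $\phi$ be such a map, and put $Q=Q(\La)$. The rational points are dense in $Q$, so $\phi^n=\mathrm{id}$. The fixed set $F$ of $g=\phi^{n/p}$ is a finite union of rational polytopes. Let $N=\dim Q$ and $r=\dim F$.

For sufficiently divisible $k$, the numbers of points of $Q$ and of $F$ with coordinates in $\frac1k\Z$ have orders of growth $k^N$ and $k^r$. These numbers are the values \eqref{Eq: value} for the weight $k\La$, with $d=1$ and $d=p$ respectively. In particular $F$ is nonempty, and
$$
N=\#\{\beta\mid\La_\beta>0\},\qquad r=\#\{\beta\mid\La_\beta>0,\ p\text{ divides }|\beta|\}.
$$
We must show that $N-r$ is even, and may assume $r<N$. We use a standard argument from Smith theory (cf.\ \cite{Br72}).

Glue two copies of $Q$ along their boundaries. The result is a piecewise-linear $N$-sphere $\Sigma$ on which $\phi$ acts, and the fixed set of $g$ in $\Sigma$ again has dimension $r$. As $\phi$ has finite order, it is simplicial for some triangulation of $\Sigma$. After a barycentric subdivision, any simplex preserved by $g$ is fixed pointwise.

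Let $\sigma$ be an $r$-simplex fixed by $g$. Its link $L$ is a sphere of dimension $N-r-1$. The map $g$ has no fixed point on $L$, since a fixed point would produce a fixed simplex properly containing $\sigma$.

On the other hand, $g$ is a square in $\lan\phi\ran$. It equals $(g^{(p+1)/2})^2$ if $p$ is odd, and $(\phi^{n/4})^2$ if $p=2$. Thus $g$ preserves the orientation of $\Sigma$. Since it fixes $\sigma$ pointwise, it has degree $1$ on $L$. A self-map of a sphere of dimension $j$ without fixed points has degree $(-1)^{j+1}$. Hence $N-r$ is even.
\end{proof}

\begin{cor}\label{Cor: no PL}
Let $\g$ be any simple Lie algebra. An $n$-sieving piecewise-linear map on $Q(\La)$ exists for every $\La\in\wlP^+$ if and only if $n\le2$. For $n\ge3$, there is none for at least one of $\La=\rho$ and $\La=\rho-\varpi_1$.
\end{cor}

\begin{proof}
For $n=2$, the Sch\"utzenberger involution is sieving by \cite{Stem96} and piecewise-linear by \cite{BK96,MG08}. If $n\ge3$, then Theorem \ref{Thm: parity} applies to some prime $p$. The sets of roots counted there for $\rho$ and for $\rho-\varpi_1$ differ exactly by the simple root $\alpha_1$, because $|\alpha_1|=1$. So one of the two numbers is odd.
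\end{proof}

In particular, for $m\ge2$ and $n\ge3$, no word in the Bender--Knuth involutions and crystal reflections realizes the conjecture of Alexandersson and Amini for all stretched shapes.

\begin{Ex}
For $m=n=3$ and $\la=(2,1)$, the three positive roots have heights $1,1,2$. Hence no piecewise-linear map is sieving on all the sets $\SST_3((6k,3k))$.

For a rectangle and $n=m$, the heights of the roots with $\La_\beta>0$ are symmetric under $h\mapsto m-h$. The heights not divisible by $p$ therefore pair off, in agreement with the theorem of Rhoades.
\end{Ex}

We next show that in type $A$ a uniform description becomes possible once continuity is dropped. Fix $m$ and $n$. A tableau is \emph{stretched} if its shape is $n\sum_{i<m}a_i\varpi_i$ with $a_i\in\Z_{\ge0}$. Its columns fall into consecutive \emph{blocks}, each made of $n$ columns of the same height.

A block of height $i$ is \emph{redundant} if each of its columns consists of the top $i$ entries of the column immediately to the left of the block. For the leftmost block we use the column $(1,2,\dots,m)$ for this purpose. A stretched tableau is \emph{reduced} if it has no redundant block. Its \emph{type} is $k=(k_1,\dots,k_{m-1})$, where $k_i$ is the number of its blocks of height $i$.

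Deleting a redundant block preserves semistandardness and does not change which other blocks are redundant. Conversely, a redundant block of height $i$ can be inserted, in exactly one way, at any position allowed by the shape. Stretched tableaux therefore correspond bijectively to pairs $(U,y)$. Here $U$ is reduced, say of type $k$, and $y_{i,j}\in\Z_{\ge0}$, for $0\le j\le k_i$, is the number of redundant blocks of height $i$ preceded by exactly $j$ blocks of height $i$ from $U$.

\begin{thm}\label{Thm: affine rule}
There is a shape-preserving permutation $\phi$ of the stretched tableaux, with $\phi^n=\mathrm{id}$, which has the following properties.
\begin{enumerate}
\item On an orbit of size $d$, the degrees modulo $n$ are $0,n/d,\dots,(d-1)n/d$. In particular, $\phi$ realizes the cyclic sieving phenomenon on every stretched shape.
\item The stretched tableaux split into finitely many classes. In Gelfand--Tsetlin coordinates, each class is a translate of a finitely generated free monoid, and $\phi$ is affine on it.
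\end{enumerate}
\end{thm}

\begin{proof}
Let $R_k(q)$ be the degree generating function of the reduced tableaux of type $k$. The degree of a tableau is the sum, over its boxes, of the entry minus the row index. Inserting a redundant block thus changes the degree by a multiple of $n$. For $\La=n\sum_ia_i\varpi_i$ we obtain
$$
\qdim B(\La)\equiv\sum_kR_k(q)\prod_i\binom{a_i}{k_i}\pmod{q^n-1}.
$$

By \eqref{Eq: OP}, $\ca_d$ is an integer-valued polynomial in the $a_i$, of degree at most $\binom m2$ and with nonnegative coefficients. Monomials expand nonnegatively in binomial coefficients. Therefore
$$
\ca_d=\sum_kr_{d,k}\prod_i\binom{a_i}{k_i}\qquad\text{with }r_{d,k}\in\Z_{\ge0}.
$$
Comparing the two expansions gives
$$
R_k(q)\equiv\sum_{d\mid n}r_{d,k}\,\frac{q^n-1}{q^{n/d}-1}\pmod{q^n-1}.
$$
Setting $q=1$ shows that a reduced tableau has at most $\binom m2$ blocks. So there are only finitely many reduced tableaux.

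For $j\in\Z/n\Z$, list lexicographically the reduced tableaux of type $k$ and degree $j$ modulo $n$. By the last congruence, the list can be cut into consecutive segments indexed by the divisors $e$ of $\gcd(j,n)$ in increasing order, where segment $e$ has length $r_{n/e,k}$. Let $\phi$ send the $s$th member of segment $e$ in the list for $j$ to the $s$th member of segment $e$ in the list for $j+e$. Extend $\phi$ to all stretched tableaux by
$$
\phi(U,y)=(\phi(U),y).
$$
Then $\phi$ preserves shapes and has orbits as described in (1). The generating function of an orbit of size $d$ is congruent to $(q^n-1)/(q^{n/d}-1)$, which gives the cyclic sieving phenomenon \cite[Proposition 2.1]{RSW04}.

For fixed $U$, the Gelfand--Tsetlin pattern of $(U,y)$ is an affine function $L_U(y)$ with integer coefficients. It is injective on nonnegative integer vectors, hence injective. On the class of $U$ we have $\phi=L_{\phi(U)}\circ L_U^{-1}$, which proves (2).
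\end{proof}

\begin{Ex}
For $m=2$, the reduced tableaux are the empty tableau and the rows $1^{n-j}2^j$ with $1\le j\le n$. The map $\phi$ fixes the tableaux containing no $2$. It permutes the other tableaux by cycling the first block that contains a $2$ through these $n$ rows.
\end{Ex}

\section{A cyclic action on opers}\label{Sec: opers}

Let $\g^\vee$ be the Langlands dual of $\g$. Its roots are the coroots of $\g$, and $\rho$ and $\La$ lie in its Cartan subalgebra. Let $p_{-1}$ be the sum of the negative simple root vectors, and complete it to a principal $\mathfrak{sl}_2$-triple $(p_{-1},2\rho,p_1)$. Choose a basis $p_1,\dots,p_\ell$ of the centralizer of $p_1$ with $[\rho,p_j]=e_jp_j$, where the $e_j$ are the exponents.

We use two theorems of Kostant \cite{Kos59,Kos63}. The slice $p_{-1}+\sum_j\C p_j$ meets each regular adjoint orbit in exactly one point. The multiset $\bigsqcup_j\{1,\dots,e_j\}$ is the multiset of the numbers $|\beta|$, $\beta\in\Delta^+$.

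Fix $\La\in\wlP^+$, and let $R$ be the point of the slice conjugate to $\La+\rho$. Consider the opers
\begin{equation}\label{Eq: oper}
\nabla_x=z\frac d{dz}-R-\sum_{j=1}^{\ell}\sum_{k=1}^{e_j}x_{j,k}\,z^k\,p_j
\end{equation}
on $\C^\times$. The substitution $z\mapsto uz$ multiplies $x_{j,k}$ by $u^k$, so we give $x_{j,k}$ degree $k$. By Kostant's theorem we may rename these coordinates $x_\beta$, $\beta\in\Delta^+$, in such a way that $\deg x_\beta=|\beta|$.

The positive eigenvalues of $\ad R$ are $k_\beta=\La_\beta+|\beta|$. Let $E_\beta$ be corresponding root vectors. A gauge transformation by $\exp(z^sy)$ changes the coefficient of $z^s$ by $(s-\ad R)y$ and leaves the lower coefficients unchanged. For $s=1,2,\dots$ in turn, choose the unique $y$ in the image of $s-\ad R$ which moves this coefficient into the kernel of $s-\ad R$. This brings $\nabla_x$, near $z=0$, to the form
$$
z\frac d{dz}-R-\sum_{\beta\in\Delta^+}P_\beta(x)\,z^{k_\beta}E_\beta .
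$$
The procedure commutes with rescaling $z$. Hence $P_\beta$ is a homogeneous polynomial of degree $k_\beta$. A final gauge transformation by $z^{-R}$ shows that the monodromy in the adjoint group is $\exp\bigl(2\pi i\sum_\beta P_\beta(x)E_\beta\bigr)$.

The next lemma is due to Feigin, Frenkel and Rybnikov \cite{FFR10}. We include a proof for completeness.

\begin{lem}\label{Lem: hsop}
The only common zero of the polynomials $P_\beta$ is $x=0$.
\end{lem}

\begin{proof}
Let $x\ne0$ be a common zero. Then $\nabla_x$ is trivial near $z=0$ in the adjoint representation. It therefore extends to an algebraic connection $\mathcal E$ on the affine line without singular points.

Let $s$ be the maximum of $k/(e_j+1)$ over the pairs with $x_{j,k}\neq0$. Then $0<s<1$. On a finite cover of a neighborhood of infinity, a gauge transformation by $z^{-s\rho}$ puts $\nabla_x$ in the form
$$
z\frac d{dz}-z^s\Bigl(p_{-1}+\sum_jc_jp_j\Bigr)+\text{lower powers of }z,
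$$
where some $c_j$ is nonzero. The only nilpotent element of the slice is $p_{-1}$. So the largest slope of $\mathcal E$ at infinity is $s$.

For a composition factor $\mathcal E'$ of $\mathcal E$, Deligne's index formula \cite[II.6.21]{Del70} reads
$$
\dim H^0(\mathcal E')-\dim H^1(\mathcal E')=\operatorname{rank}\mathcal E'-\operatorname{irr}_\infty\mathcal E' .
$$
The right side is positive, since all slopes are less than $1$. Thus $\mathcal E'$ has a horizontal section and is trivial. All slopes of $\mathcal E$ are then zero, a contradiction.
\end{proof}

For $t=(t_\beta)\in\C^{\Delta^+}$, define
$$
X_t(\La):=\{\nabla_x\mid P_\beta(x)=t_\beta x_\beta\ \text{ for all }\beta\in\Delta^+\}.
$$

\begin{thm}\label{Thm: opers}
Let $\La\in n\wlP^+$. For all $t$ in a nonempty Zariski open set, the following hold.
\begin{enumerate}
\item The set $X_t(\La)$ has $|B(\La)|$ elements and is stable under the group $C$ generated by the rotation $z\mapsto\zeta_nz$.
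\item The triple $(X_t(\La),C,\qdim B(\La))$ exhibits the cyclic sieving phenomenon.
\end{enumerate}
The fixed points of the subgroup of order $d$ are the members of $X_t(\La)$ whose coefficients are polynomials in $z^d$.
\end{thm}

\begin{proof}
Since $k_\beta\equiv|\beta|\pmod n$, the ideal $J_t$ generated by the polynomials $P_\beta-t_\beta x_\beta$ is stable under $C$.

The top degree part of $P_\beta-t_\beta x_\beta$ is $P_\beta$ if $\La_\beta>0$, and is $P_\beta-t_\beta x_\beta$ if $\La_\beta=0$. For $t=0$ these forms have no common zero other than $0$, by Lemma \ref{Lem: hsop}. This is an open condition on $t$. So for generic $t$ they form a regular sequence, and the associated graded ring of $A_t=\C[x]/J_t$ is their complete intersection. Its Hilbert series is the product in \eqref{Eq: qdim}. Consequently the trace of $\zeta\in C$ on $A_t$ is the value of $\qdim B(\La)$ at $\zeta$.

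We show that $A_t$ is reduced for generic $t$. For $S\subset\Delta^+$, consider the map
$$
f_S\colon(\C^\times)^S\to\C^S,\qquad x\mapsto\bigl(P_\beta(x)/x_\beta\bigr)_{\beta\in S},
$$
where the coordinates outside $S$ are set equal to zero. A solution with support $S$ lies in the fiber of $f_S$ over $t_S=(t_\beta)_{\beta\in S}$. For generic $t_S$, this fiber is finite and $df_S$ is invertible on it.

Let $x$ be a point of this fiber, and let $M$ be the Jacobian matrix of the polynomials $P_\beta-t_\beta x_\beta$ at $x$. The $S\times S$ block of $M$ is $\operatorname{diag}(x_\beta)\,df_S$, which is invertible. Regard $\det M$ as a polynomial in the remaining parameters $t_\beta$, $\beta\notin S$. The coefficient of their product is, up to sign, the determinant of that block. Hence $\det M\ne0$ for generic values of these parameters.

It follows that the parameters $t$ admitting a singular solution with support $S$ form a constructible set of dimension less than $|\Delta^+|$. There are finitely many $S$, so $A_t$ is reduced for generic $t$.

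Thus $A_t$ is the ring of functions on $X_t(\La)$, and the trace of $\zeta\in C$ on it is the number of fixed points of $\zeta$. This proves (1) and (2). The last assertion is clear from \eqref{Eq: oper}.
\end{proof}

\begin{Ex}
For $\g=\mathfrak{sl}_2$ and $\La=na\varpi_1$ there is one coordinate $x$. By Lemma \ref{Lem: hsop}, $P(x)=\gamma x^{na+1}$ with $\gamma\neq0$. For $t\ne0$, the set $X_t(\La)$ consists of $0$ and the $na$ roots of $\gamma x^{na}=t$. There is one fixed point and there are $a$ free orbits.
\end{Ex}

\begin{Rmk}
The proof of Theorem \ref{Thm: opers} does not use \eqref{Eq: OP}. It explains the integrality and nonnegativity of $\ca_d$, which is the number of orbits of size $d$ in $X_t(\La)$. By \cite{FFR10}, the ring $\C[x]/(P_\beta)$ is the image in $\operatorname{End}V(\La)$ of the shift of argument algebra of a principal nilpotent element, and $V(\La)$ is a free module of rank one over it. The permutation representation on $X_t(\La)$ is therefore a filtered deformation of $V(\La)$ with its principal grading.
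\end{Rmk}

\end{document}
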